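\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\dx}{\,\mathrm{d}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\DIV}{div}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A short proof of the $\Gamma$-limit for isolated magnetic domains]{A short proof of the $\Gamma$-limit for\\ isolated magnetic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kn\"upfer and Stantejsky determined the $\Gamma$-limit, for large volume, of the interfacial and magnetostatic energy of a uniformly magnetized domain in $\R^n$, $n=2,3$. We give a short and elementary proof of their theorem. One application of the Cauchy--Schwarz inequality leads both to compactness and to the sharp lower bound for the magnetostatic energy. The upper bound follows from an explicit bounded vector field. The argument yields compactness in a stronger topology and in every dimension $n\geq2$. We also solve both limit problems in closed form.
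\end{abstract}

\maketitle

\parskip 6pt

\section{Introduction}

When the magnetization of a uniaxial ferromagnet is reversed, the new phase first appears in isolated domains. Two effects decide the shape of such a domain. The energy of its wall favors a ball, whereas the stray field favors walls parallel to the magnetization. The second effect gains weight as the domain grows, and large domains turn into slender needles.

\medskip

In the sharp interface model of \cite{KN,KS}, a domain $\Omega\subset\R^n$ carries the magnetization $e_1\chi_\Omega$ and has the non-dimensional energy
\begin{align}\label{energy}
E(\Omega)\ =\ \int_{\R^n}|\nabla\chi_\Omega|+\int_{\R^n}\big|\nabla(-\Delta)^{-1}\p_1\chi_\Omega\big|^2\dx x .
\end{align}
The volume $|\Omega|=\mu$ is prescribed, so we omit the Zeeman energy, which is constant.

\medskip

Kn\"upfer and Nolte \cite{KN} proved that minimizers exist and, for $n=3$, found the scaling of their energy. Kn\"upfer and Stantejsky \cite{KS} then showed for $n=2,3$ that, after an anisotropic rescaling, the energy $\Gamma$-converges as $\mu\to\infty$ to a functional of the cross-sectional area. The purpose of this paper is to give a simpler proof of that result (Theorem \ref{thm-gamma}) and of the compactness on which it rests (Theorem \ref{thm-compactness}). The proof is contained in Sections \ref{sec-prelim}--\ref{sec-gamma} and uses no result of \cite{KN,KS}. As a complement, which is not needed for the $\Gamma$-limit, we solve the limit problems (Theorem \ref{thm-limit}). The optimal profile is an ellipse for $n=2$ and a stretched cycloid for $n=3$.

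\medskip

\textbf{Notation.} Throughout, $d:=n-1$. Points are written as $x=(x_1,x')\in\R\times\R^d$ and frequencies as $\xi=(k,\xi')$. The operators $\nabla'$ and $\DIV'$ act on $x'$. The centered balls of radius $\rho$ in $\R^n$ and $\R^d$ are $B_\rho$ and $B'_\rho$, and $\omega_d:=|B_1'|$. Constants hidden in $\lesssim$ and $\gtrsim$ depend only on $n$ and $\rho$. We use the unitary Fourier transform $\widehat f(\xi)=(2\pi)^{-m/2}\int_{\R^m}f(x)e^{-ix\cdot\xi}\dx x$, and $\|A\|_{\dot H^s}^2:=\int_\R|k|^{2s}|\widehat A(k)|^2\dx k$. Statements from \cite{KS} are quoted from the arXiv version.

\section{Setting and statement of results}

\textbf{Setting and rescaled model.} Following \cite{KS}, we put $u(x):=\chi_\Omega(L_\mu x_1,R_\mu x')$, where $R_\mu^dL_\mu=\mu$ and
\begin{align*}
R_\mu=\mu^{\frac13}\quad(n=2),\qquad R_\mu=\mu^{\frac27}(\ln\mu)^{-\frac17}\quad(n=3),\qquad R_\mu=\mu^{\frac2{2n+1}}\quad(n\geq4).
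\end{align*}
The aspect ratio $\eps:=R_\mu/L_\mu$ tends to zero as $\mu\to\infty$, and $u$ belongs to
\begin{align*}
\cA\ :=\ \Big\{u\in BV(\R^n,\{0,1\})\ :\ \int_{\R^n}u\dx x=1\Big\}.
\end{align*}
Divided by $R_\mu^{n-2}L_\mu$, the energy \eqref{energy} becomes $E_\eps[u]:=P_\eps[u]+N_\eps[u]$ with
\begin{align*}
P_\eps[u]:=\int_{\R^n}\sqrt{|\nabla'u|^2+\eps^2|\p_1u|^2},\qquad
N_\eps[u]:=\gamma_\eps\int_{\R^n}\frac{k^2}{\eps^2k^2+|\xi'|^2}\,|\widehat u(\xi)|^2\dx\xi .
\end{align*}
Here $\gamma_\eps=\eps^2R_\mu$, which equals $1/\ln\mu$ for $n=3$. All we need to know about this factor is that
\begin{align}\label{gamma}
\gamma_\eps=\eps\quad(n=2),\qquad\gamma_\eps|\ln\eps|\to\tfrac17\quad(n=3),\qquad\gamma_\eps=1\quad(n\geq4).
\end{align}

\medskip

\textbf{Main results.} The cross-sectional area of $u$ is the function $\A[u]:=\int_{\R^d}u(\cdot,x')\dx x'$. With $\sigma:=\frac12$ for $n=2$ and $\sigma:=1$ for $n\geq3$, the limit configurations form the set
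\begin{align*}
\cA_0\ :=\ \Big\{A\in H^\sigma(\R)\ :\ A\geq0,\ \int_\R A\dx x_1=1\Big\}.
\end{align*}

\begin{theorem}[Compactness]\label{thm-compactness}
Let $n\geq2$ and $\rho>0$. Suppose that $u_\eps\in\cA$ satisfy $E_\eps[u_\eps]\leq C$ and $\spt u_\eps\subset B_\rho$ along a sequence $\eps\to0$. Then there is $A\in\cA_0$ such that, along a subsequence,
\begin{align}\label{conv}
\A[u_\eps]\ \wto\ A\qquad\text{in }H^s(\R)
\end{align}
for every $s\in[0,\frac16]$.
\end{theorem}

This contains \cite[Thm.~2.2]{KS}, where the ranges are $s\leq\frac1{14}$, $s<\frac1{10}$ and $s<\frac1{22}$ for $n=2,3,4$, and where the limit for $n=4$ is shown to lie in $H^t$ for $t<\frac7{10}$.

For $n\in\{2,3\}$ let $p(a)$ be the perimeter of a ball of volume $a\geq0$ in $\R^d$, and define $c_n$ as follows:
\begin{align*}
p(a)=2\chi_{\{a>0\}},\quad c_2:=\frac12\qquad(n=2),\qquad\qquad p(a)=2\sqrt{\pi a},\quad c_3:=\frac1{14\pi}\qquad(n=3).
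\end{align*}
The limit energy is $E_0:=P_0+N_0$ on $\cA_0$ and $E_0:=+\infty$ elsewhere, where
\begin{align*}
P_0[A]\ :=\ \int_\R p(A)\dx x_1,\qquad\qquad N_0[A]\ :=\ c_n\|A\|_{\dot H^\sigma}^2 .
\end{align*}

\begin{theorem}[Gamma-limit, {\cite[Thm.~2.3]{KS}}]\label{thm-gamma}
Let $n\in\{2,3\}$ and $s\in[0,\frac16]$. Then $E_\eps$ $\Gamma$-converges to $E_0$ with respect to \eqref{conv}, in the following sense.
\begin{enumerate}
\item If $u_\eps\in\cA$ have uniformly bounded supports and satisfy \eqref{conv}, then
\begin{align*}
\liminf_{\eps\to0}E_\eps[u_\eps]\ \geq\ E_0[A].
\end{align*}
\item For every $A\in\cA_0$ there are compactly supported $u_\eps\in\cA$ with $\A[u_\eps]\to A$ strongly in $H^s(\R)$ and
\begin{align*}
\limsup_{\eps\to0}E_\eps[u_\eps]\ \leq\ E_0[A].
\end{align*}
Their supports can be chosen uniformly bounded if and only if $A$ is bounded and has compact support.
\end{enumerate}
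\end{theorem}

The role of the supports is discussed at the end of this section. Our last result describes the optimal shapes.

\begin{theorem}[Solutions of limit problems]\label{thm-limit}
Let $n\in\{2,3\}$. Up to translation, $E_0$ has exactly one minimizer $A=\omega_dr^d$. Its radius $r$ vanishes outside $[-L_*,L_*]$ and is given on this interval as follows.
\begin{enumerate}
\item If $n=2$, then $r(x_1)=R_*\sqrt{1-x_1^2/L_*^2}$, where $L_*=(2\pi)^{-1/3}$ and $R_*=(2/\pi^2)^{1/3}$. The minimal energy is $6L_*\approx3.25$.
\item If $n=3$, then the graph of $r$ is the arc
\begin{align}\label{cycloid}
x_1=\frac{R^{3/2}}{2\sqrt7}\,(t+\sin t),\qquad r=\frac R2\,(1+\cos t),\qquad|t|\leq\pi,
\end{align}
with $R=R_*:=\big(\frac{8\sqrt7}{5\pi^2}\big)^{2/7}\approx0.785$, so that $L_*\approx0.413$. The minimal energy is $\frac{14}{5R_*}\approx3.57$.
\end{enumerate}
\end{theorem}

The elliptic shape in (i) was found in \cite[Thm.~2.4]{KS}. The parameters listed there differ from ours and are not optimal. For $n=2$ the listed value $L_*=(2/\pi)^{1/3}$ gives the energy $\approx3.87$, by \eqref{limit-2}. For $n=3$ the listed value $R_*\approx1.511$ forces an energy above $6.5$, by \eqref{limit-3}.

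\medskip

\textbf{Comparison to previous results.} The only earlier proof of Theorem \ref{thm-gamma} that we know of is the one in \cite{KS}. For the lower bound, $\widehat u$ is expanded there around $\xi'=0$ on a ball whose radius depends on $|\widehat A(k)|$. The resulting estimate is not quadratic in $A$. Compactness then requires a separate frequency decomposition in each dimension, constructed by iteration for $n=3$, and a set of exceptional frequencies has to be removed in the limit. For the upper bound, $\widehat u$ is written as a Bessel series whose terms are integrated by means of hypergeometric functions.

We replace both arguments. Since the domain lies in a cylinder, its cross-sectional area can be read off with any test function that equals one on the cylinder. This gives a lower bound which is quadratic in $A$ and already has the sharp constant (Lemma \ref{lem-lower}). Compactness follows by splitting one integral, and the liminf estimate by Fatou's lemma. For the upper bound we do not compute $\widehat u$ at all. Redistributing the magnetic charge within each slice costs only $O(\gamma_\eps)$, so $u$ may be replaced by a product $A(x_1)\varphi(x')$ (Proposition \ref{prp-upper}). We also prove the density of regular profiles (Lemma \ref{lem-dense}), a step which is only asserted in \cite{KS}.

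Three ideas are retained from \cite{KS}: the isoperimetric inequality on slices, the control of very high frequencies by the perimeter, and the use of rotationally symmetric needles as recovery sequences. The other tools are classical as well. Bounds for stray fields by trial potentials and trial fields go back to Brown; see \cite{DMRS}. Testing slices against cut-off functions is a familiar device for scaling laws \cite{CCKO,KM}, and a dual formulation is used for slender charged drops in \cite[Sec.~6]{GNR}. Comparison with a transversal average is common for thin films and wires \cite{KoS,SS}. A needle energy of the type $E_0$ for $n=3$ was derived formally in \cite[Sec.~5]{KM}, where its Euler--Lagrange equation is solved exactly in a slab, without a volume constraint. Our proof of Theorem \ref{thm-limit}(ii) uses the trick of Modica and Mortola \cite{MM}.

\medskip

\textbf{Assumption of bounded support.} If $\spt u_\eps\subset B_\rho$, then $0\leq\A[u_\eps]\leq\omega_d\rho^d\chi_{[-\rho,\rho]}$, and these inequalities pass to weak limits. This explains the condition $A\geq0$, which is implicit in \cite{KS}, and proves the ``only if'' in Theorem \ref{thm-gamma}(ii). In \cite[Thm.~2.3]{KS} the recovery sequences are said to have uniformly bounded support for all $A\in\cA_0$, while \cite[Prop.~3.8]{KS} makes no claim on the supports. Our formulation gives a recovery sequence for every $A\in\cA_0$, and uniformly bounded supports in every case in which they are possible.

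The hypothesis on the supports in (i) is the one made in \cite{KS}, and it cannot be dropped. Indeed, take two copies of a needle as in Proposition \ref{prp-upper}, each with cross-sectional area $A/2$, and separate them in the direction $e_2$. If their distance grows fast enough as $\eps\to0$, their interaction vanishes by the Riemann--Lebesgue lemma. The energy is then at most $2^{1/d}P_0[A]+\frac12N_0[A]+o(1)$, which is less than $E_0[A]$ for sufficiently concentrated $A$.

\section{Proofs}

\subsection{Preliminaries}\label{sec-prelim}

We use two standard identities (see \cite{AFP} and \cite[Thm.~7.12]{LL}). For $u\in BV(\R^n)$ and $A\in L^2(\R)$,
\begin{align}
\int_{\R^n}|\nabla'u|\ &=\ \int_\R\Big(\int_{\R^d}|\nabla'u(x_1,\cdot)|\Big)\dx x_1,\label{slicing}\\
\|A\|_{\dot H^{1/2}}^2\ &=\ \frac1{2\pi}\int_\R\int_\R\frac{|A(y)-A(z)|^2}{|y-z|^2}\dx y\dx z.\label{gagliardo}
\end{align}
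The next lemma is the only lower bound on $N_\eps$ that we need.

\begin{lemma}[Quadratic lower bound]\label{lem-lower}
Let $n\geq2$ and $\rho>0$. There are weights $w_\eps\geq0$ such that every $u\in\cA$ with $\spt u\subset B_\rho$ satisfies
\begin{align}\label{lower}
N_\eps[u]\ \geq\ \int_\R w_\eps(k)\,|\widehat A(k)|^2\dx k,\qquad A:=\A[u],
\end{align}
and such that
\begin{align}
\lim_{\eps\to0}w_\eps(k)\ &=\ c_n|k|^{2\sigma}&&\text{for }k\neq0,\label{w-limit}\\
w_\eps(k)\ &\gtrsim\ \min\{|k|,\eps^{-1}\}&&\text{for $|k|\geq1$ and $\eps\leq\eps_0(n,\rho)$}.\label{w-bound}
\end{align}
For $n\geq4$, $c_n$ denotes a positive constant depending on $n$ and $\rho$.
\end{lemma}

\begin{proof}
Fix $k\neq0$ and put $\lambda:=\eps|k|$. The function $f(x'):=(2\pi)^{-1/2}\int_\R u(x_1,x')e^{-ikx_1}\dx x_1$ is bounded and supported in $B'_\rho$. Its integral is $\widehat A(k)$ and its Fourier transform is $\widehat u(k,\cdot)$. Let $\theta\in H^1(\R^d)$ be real with $\theta=1$ on $B'_\rho$. By Plancherel's identity and the Cauchy--Schwarz inequality,
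\begin{align*}
|\widehat A(k)|^2\ =\ \Big|\int_{\R^d}f\theta\dx x'\Big|^2\ \leq\ \int_{\R^d}\big(\lambda^2\theta^2+|\nabla'\theta|^2\big)\dx x'\ \int_{\R^d}\frac{|\widehat u(k,\xi')|^2}{\lambda^2+|\xi'|^2}\dx\xi'.
\end{align*}
Hence \eqref{lower} holds with $w_\eps(k):=\gamma_\eps k^2/K(\lambda)$, whenever $K(\lambda)$ is an upper bound for the first factor on the right for some choice of $\theta$.

\textit{The case $n=2$:} The function $\theta:=e^{-\lambda(|x'|-\rho)_+}$ gives $K=2\lambda+2\rho\lambda^2$. Thus
\begin{align*}
w_\eps(k)\ =\ \frac{|k|}{2(1+\rho\eps|k|)},
\end{align*}
which satisfies \eqref{w-limit} and \eqref{w-bound}.

\textit{The case $n=3$:} Let $T:=e\rho+\lambda^{-1}$ and $\ell:=\ln(T/\rho)\geq1$. For the logarithmic cut-off $\theta:=\min\{1,\ell^{-1}(\ln(T/|x'|))_+\}$ we have
\begin{align*}
\int_{\R^2}|\nabla'\theta|^2\dx x'=\frac{2\pi}\ell,\qquad\int_{\R^2}\theta^2\dx x'\leq\frac1{\ell^2}\int_{B_T'}\ln^2\frac T{|x'|}\dx x'=\frac{\pi T^2}{2\ell^2}.
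\end{align*}
So we may take
\begin{align*}
w_\eps(k)\ =\ \frac{\gamma_\eps\ell\,k^2}{2\pi}\Big(1+\frac{(1+e\rho\eps|k|)^2}{4\ell}\Big)^{-1}.
\end{align*}
For fixed $k$ we have $\ell/|\ln\eps|\to1$, and \eqref{w-limit} follows from \eqref{gamma}. Now let $|k|\geq1$, let $\eps$ be small and put $m:=\min\{|k|,\eps^{-1}\}\geq1$. Since $\ell\geq1$, we have $w_\eps(k)\gtrsim\gamma_\eps\ell m^2$. If $|k|\leq\eps^{-1/2}$, then $\gamma_\eps\ell\gtrsim1$. Otherwise $\gamma_\eps m\geq\gamma_\eps\eps^{-1/2}\gtrsim1$. In both cases \eqref{w-bound} follows.

\textit{The case $n\geq4$:} A fixed cut-off $\theta$ gives $w_\eps(k)=k^2/(\eps^2k^2\|\theta\|_{L^2}^2+\|\nabla'\theta\|_{L^2}^2)$, which has both properties.
\end{proof}

\subsection{Proof of Theorem \ref{thm-compactness}}\label{sec-compact}

Let $A_\eps:=\A[u_\eps]$. The mass constraint gives $|\widehat A_\eps|\leq1$, and the perimeter gives
\begin{align*}
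|k|\,|\widehat A_\eps(k)|\ \leq\ \int_{\R^n}|\p_1u_\eps|\ \leq\ \eps^{-1}P_\eps[u_\eps].
\end{align*}
We use these two bounds for $|k|\leq1$ and $|k|\geq\eps^{-3}$, respectively. In between, $|k|^{1/3}\leq\min\{|k|,\eps^{-1}\}$, so that \eqref{lower} and \eqref{w-bound} apply. For small $\eps$ we obtain
\begin{align*}
\int_\R(1+|k|)^{\frac13}|\widehat A_\eps|^2\dx k\ \lesssim\ 1+N_\eps[u_\eps]+\frac{P_\eps[u_\eps]^2}{\eps^2}\int_{\eps^{-3}}^\infty k^{-\frac53}\dx k\ =\ 1+N_\eps[u_\eps]+\tfrac32P_\eps[u_\eps]^2 .
\end{align*}
Thus a subsequence converges weakly in $H^{1/6}(\R)$ to some $A$, which gives \eqref{conv}. All $A_\eps$ are supported in $[-\rho,\rho]$, so by Rellich's theorem we may also assume that
\begin{align}\label{strong}
A_\eps\to A\qquad\text{in $L^1(\R)$ and almost everywhere}.
\end{align}
In particular $A\geq0$, $\int A=1$ and $\widehat A_\eps\to\widehat A$ pointwise. By \eqref{lower}, \eqref{w-limit} and Fatou's lemma, along this subsequence,
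\begin{align}\label{fatou}
c_n\|A\|_{\dot H^\sigma}^2\ \leq\ \liminf_{\eps\to0}N_\eps[u_\eps]\ <\ \infty .
\end{align}
Hence $A\in\cA_0$. \qed

\subsection{Proof of Theorem \ref{thm-gamma}}\label{sec-gamma}

From now on $n\in\{2,3\}$. Most of the lower bound has just been proved.

\begin{proof}[Proof of Theorem \ref{thm-gamma}(i)]
We may assume that the liminf is finite and, passing to a subsequence, that it is a limit. By Section \ref{sec-compact} and the uniqueness of weak limits, $A\in\cA_0$, and \eqref{strong} and \eqref{fatou} hold along a further subsequence. By \eqref{slicing} and the isoperimetric inequality in $\R^d$,
\begin{align*}
P_\eps[u_\eps]\ \geq\ \int_{\R^n}|\nabla'u_\eps|\ \geq\ \int_\R p(A_\eps)\dx x_1 .
\end{align*}
As $p$ is lower semicontinuous, \eqref{strong} and Fatou's lemma give $\liminf P_\eps[u_\eps]\geq P_0[A]$. Adding \eqref{fatou} completes the proof.
\end{proof}

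For the upper bound we call $A$ \emph{regular} if $A=\omega_dr^d$ for a compactly supported Lipschitz function $r:\R\to[0,\infty)$.

\begin{proposition}[Energy of a regular needle]\label{prp-upper}
Let $A=\omega_dr^d$ be regular and $u:=\chi_{\{|x'|<r(x_1)\}}$. Then $u\in BV(\R^n)$, $\A[u]=A$ and
\begin{align*}
\limsup_{\eps\to0}P_\eps[u]\leq P_0[A],\qquad\qquad\limsup_{\eps\to0}N_\eps[u]\leq N_0[A].
\end{align*}
\end{proposition}

\begin{proof}
Let $\nu_t$ be the surface measure on $\p B_t'$ for $t>0$, and $\nu_0:=0$. By the chain rule, and since $\p_1r=0$ a.e.\ on $\{r=0\}$, the derivative $\p_1u$ is the measure $\p_1r(x_1)\,\nu_{r(x_1)}(\mathrm dx')\dx x_1$. Its total variation is $\|\p_1A\|_{L^1}$. The slices of $u$ are balls, so $u\in BV(\R^n)$ and
\begin{align*}
P_\eps[u]\ \leq\ \int_{\R^n}|\nabla'u|+\eps\int_{\R^n}|\p_1u|\ =\ P_0[A]+\eps\|\p_1A\|_{L^1}.
\end{align*}

Fix $R>\max r$ and let $\varphi:=\chi_{B_R'}/|B_R'|$. We compare $u$ with $v(x):=A(x_1)\varphi(x')$ by means of the transversal field
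\begin{align*}
b(x)\ :=\ r^{d-1}\,\p_1r\,\Big(\frac{x'}{|x'|^d}\,\chi_{\{|x'|>r\}}-\frac{x'}{R^d}\Big)\chi_{\{|x'|<R\}},\qquad r=r(x_1).
\end{align*}
It has compact support and $|b|\leq|\p_1r|$, so $b\in L^2$. In each slice, its normal component jumps by $\p_1r$ across $|x'|=r$ and vanishes on $|x'|=R$. Away from these spheres its divergence is $-\varphi\,\p_1A$. Therefore $\DIV'b=\p_1(u-v)$ in the sense of distributions, that is, $k(\widehat u-\widehat v)=\xi'\cdot\widehat b$. Consequently
\begin{align*}
N_\eps[u-v]\ \leq\ \gamma_\eps\|b\|_{L^2}^2\ \to\ 0 .
\end{align*}
Since $N_\eps^{1/2}$ is a seminorm on $L^2(\R^n)$, it suffices to estimate
\begin{align*}
N_\eps[v]=\int_\R W_\eps(k)|\widehat A(k)|^2\dx k,\qquad\text{where}\quad W_\eps(k):=\gamma_\eps\int_{\R^d}\frac{k^2\,|\widehat\varphi(\xi')|^2}{\eps^2k^2+|\xi'|^2}\dx\xi'.
\end{align*}
We have $|\widehat\varphi|^2\leq(2\pi)^{-d}$. For $n=2$ this gives
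\begin{align*}
W_\eps(k)\ \leq\ \frac1{2\pi}\int_\R\frac{\eps k^2}{\eps^2k^2+|\xi'|^2}\dx\xi'\ =\ \frac{|k|}2 .
\end{align*}
For $n=3$ we bound the denominator from below by $\eps^2k^2$ for $|\xi'|<\eps$, by $|\xi'|^2$ for $\eps<|\xi'|<1$, and by $1$ for $|\xi'|>1$. This gives
\begin{align*}
W_\eps(k)\ \leq\ \gamma_\eps\Big(\frac1{4\pi}+\frac{|\ln\eps|}{2\pi}\,k^2+\|\varphi\|_{L^2}^2\,k^2\Big)\ \leq\ \frac{k^2}{14\pi}+o(1)(1+k^2),
\end{align*}
with $o(1)$ independent of $k$. In both cases $\limsup N_\eps[v]\leq N_0[A]$.
\end{proof}

General profiles are reached by mollifying and then reducing the radius by a small constant. The second step removes the thin tails created by the first.

\begin{lemma}[Density of regular profiles]\label{lem-dense}
For every $A\in\cA_0$ there are regular $A_j\in\cA_0$ with $A_j\to A$ in $H^{1/6}(\R)$ and $\limsup_jE_0[A_j]\leq E_0[A]$. If $A$ is bounded and has compact support, then the $A_j$ and their supports are uniformly bounded.
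\end{lemma}

\begin{proof}
Let $M_j$ be the convolution of $A$ with a standard nonnegative mollifier of radius at most $1/j$, so small that $\|M_j-A\|_{L^1}\leq j^{-2}$. Define
\begin{align*}
\tilde A_j:=g_j(M_j),\qquad\text{where}\quad g_j(a):=\big(a^{1/d}-\tfrac1j\big)_+^d .
\end{align*}
The function $M_j$ is Lipschitz and vanishes at infinity, while $g_j^{1/d}$ is Lipschitz and vanishes near $0$. Hence $\tilde A_j$ is regular. The maps $g_j$ are $1$-Lipschitz and $g_j(a)\uparrow a$, so $\tilde A_j\to A$ in $L^1$ and in $L^2$. Neither mollification nor composition with a $1$-Lipschitz map increases the $\dot H^\sigma$-norm, by \eqref{gagliardo} or by the chain rule. Therefore $N_0[\tilde A_j]\leq N_0[A]$.

For the perimeter, put $q_j(a):=2\min\{1,ja\}$ if $n=2$ and $q_j(a):=2\sqrt\pi(\sqrt a-\frac1j)_+$ if $n=3$. Then $q_j$ is $2j$-Lipschitz and $p\circ g_j\leq q_j\leq p$. Hence
\begin{align*}
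P_0[\tilde A_j]\ \leq\ \int_\R q_j(M_j)\dx x_1\ \leq\ \int_\R q_j(A)\dx x_1+\frac2j\ \leq\ P_0[A]+\frac2j .
\end{align*}
For large $j$ let $A_j:=\tilde A_j/\int\tilde A_j$. Since $\int\tilde A_j\to1$ and $P_0$, $N_0$ are homogeneous, $\limsup_jE_0[A_j]\leq E_0[A]$. The $A_j$ are bounded in $H^\sigma$ and converge to $A$ in $L^2$, hence in $H^{1/6}$ by interpolation. The last claim follows from $0\leq\tilde A_j\leq M_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gamma}(ii)]
Take $A_j$ from Lemma \ref{lem-dense} and let $u^j\in\cA$ be the corresponding needles. By Proposition \ref{prp-upper} there are $\eps_j\downarrow0$ such that $E_\eps[u^j]\leq E_0[A_j]+\frac1j$ for $\eps\leq\eps_j$. Set $u_\eps:=u^j$ for $\eps_{j+1}<\eps\leq\eps_j$. This is a recovery sequence, and its supports are uniformly bounded if $A$ is bounded and has compact support.
\end{proof}

\subsection{Proof of Theorem \ref{thm-limit}}

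Let $A=\omega_dr^d\in\cA_0$ have finite energy.

\textit{The case $n=2$:} Let $2L:=|\{A>0\}|$. The symmetric decreasing rearrangement $A^*$ vanishes outside $[-L,L]$. By \cite[Lemma~7.17]{LL} it satisfies $\|A^*\|_{\dot H^{1/2}}\leq\|A\|_{\dot H^{1/2}}$, with equality only if $A$ is a translate of $A^*$. As in \cite{KS}, we use the classical fact that $S(x_1):=(L^2-x_1^2)_+^{1/2}\in H^{1/2}(\R)$ solves $|\p_1|S=1$ in $(-L,L)$; see \cite{Getoor}. It implies $\langle S,\psi\rangle_{\dot H^{1/2}}=\int\psi$ for $\psi\in C_c^\infty(-L,L)$, and hence, by dilation and mollification, for all $\psi\in H^{1/2}(\R)$ vanishing outside $[-L,L]$. Taking $\psi=S$ and $\psi=A^*$ we find $\|S\|_{\dot H^{1/2}}^2=\frac\pi2L^2$ and $\langle S,A^*\rangle_{\dot H^{1/2}}=1$. By the Cauchy--Schwarz inequality,
\begin{align}\label{limit-2}
E_0[A]\ \geq\ 4L+\frac1{\pi L^2},
\end{align}
with equality exactly for the translates of $2S/(\pi L^2)$. The right hand side attains its minimum $6L_*$ only at $L=L_*=(2\pi)^{-1/3}$. This proves (i).

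\textit{The case $n=3$:} Here $r$ is continuous, vanishes at infinity and is locally absolutely continuous on $\{r>0\}$. Let $R:=\max r$. Using $\pi\int r^2=1$, then $y^2+z^2\geq2yz$, and finally the fact that $r$ passes from $0$ to $R$ and back, we get
\begin{align}
E_0[A]\ &=\ \frac2R+2\pi\int_{\{r>0\}}\Big(r\Big(1-\frac rR\Big)+\frac17r^2|\p_1r|^2\Big)\dx x_1\notag\\
&\geq\ \frac2R+\frac{4\pi}{\sqrt7}\int_{\{r>0\}}r^{\frac32}\Big(1-\frac rR\Big)^{\frac12}|\p_1r|\dx x_1\notag\\
&\geq\ \frac2R+\frac{8\pi}{\sqrt7}\int_0^Ry^{\frac32}\Big(1-\frac yR\Big)^{\frac12}\dx y\ =\ \frac2R+\frac{\pi^2}{2\sqrt7}R^{\frac52}.\label{limit-3}
\end{align}
Equality holds if and only if $r$ is monotone on either side of a maximum point and $|\p_1r|^2=7(\frac1r-\frac1R)$ a.e.\ on $\{r>0\}$. By separation of variables on $\{0<r<R\}$, this means that the graph of $r$ over $\{r>0\}$ consists of translates of the two halves of the arc \eqref{cycloid}, joined by a possibly trivial segment at height $R$.

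The right hand side of \eqref{limit-3} attains its minimum $\frac{14}{5R_*}$ only at $R=R_*$. For the arc \eqref{cycloid}, the function $A=\pi r^2$ is Lipschitz and has mass
\begin{align*}
\frac{\pi R^{7/2}}{8\sqrt7}\int_{-\pi}^\pi(1+\cos t)^3\dx t\ =\ \frac{5\pi^2}{8\sqrt7}R^{\frac72},
\end{align*}
which equals $1$ for $R=R_*$. This arc is therefore admissible and minimizes $E_0$. Any minimizer has $R=R_*$ and gives equality in \eqref{limit-3}, and the mass constraint then leaves no room for a segment of positive length. This proves (ii). \qed

\end{document}
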